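\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\uq}{\bar U_q}
\newcommand{\uqe}{\bar U_q^{\mathrm{ev}}}
\newcommand{\uqzq}{U_{\mathbb{Z},q}}
\newcommand{\uqenh}[1]{(\bar U_q^{\mathrm{ev}})\,\hat{}^{\;\hat\otimes #1}}
\newcommand{\e}[1]{\tilde E^{(#1)}}
\newcommand{\f}[1]{\tilde F^{(#1)}}
\newcommand{\tri}{\triangleright}
\newcommand{\End}{\operatorname{End}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}

\begin{document}
\title{On the integrality of the universal $sl_2$ invariant\\ of boundary bottom tangles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}
Suzuki proved, in a sharpened form, Habiro's conjecture that the universal $sl_2$ invariant of a boundary bottom tangle lies in a completed tensor power of the even De Concini--Procesi form of $U_h(sl_2)$.
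We give a short proof of her theorem.
Its main step is that the denominator of a Hopf commutator divides the greatest common divisor of the denominators of its two arguments.
We also show that Suzuki's completion is the one defined by the annihilators of the finite dimensional representations.

\section{Introduction}
The Reshetikhin--Turaev invariants \cite{RT} associated with the quantized enveloping algebra $U_h=U_h(sl_2)$ can all be read off from one invariant, the \textit{universal $sl_2$ invariant} \cite{La,O}.
Habiro \cite{H1,H2} studied it for \textit{bottom tangles}, which are tangles of arcs, each having its two ends side by side on the bottom of a cube.
For a bottom tangle $T$ with $n$ components, it is an element $J_T$ of $U_h^{\hat\otimes n}$.

Topological conditions on $T$ force $J_T$ into small integral forms of $U_h^{\hat\otimes n}$.
A bottom tangle is \textit{boundary} if its components bound disjoint Seifert surfaces.
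For such tangles, Habiro \cite[Conjecture 8.9]{H2} predicted that $J_T$ lies in a completion of $(\uqe)^{\otimes n}$, where $\uqe$ is the even part of the De Concini--Procesi form \cite{DP} over $\mathbb Z[q,q^{-1}]$.
He showed that this would imply a divisibility property of the colored Jones polynomials of boundary links.
Suzuki introduced a subalgebra $\uqenh{n}$ of Habiro's completion, and proved that it contains $J_T$ for ribbon bottom tangles \cite{S1} and for boundary bottom tangles \cite{S2}.

\subsection{Main result}
The purpose of this paper is to give a simpler proof of the latter result.

\begin{theorem}[Suzuki {\cite[Theorem 1.2]{S2}}]\label{main}
If $T$ is a boundary bottom tangle with $n$ components and $0$-framing, then $J_T\in\uqenh{n}$.
\end{theorem}

The completion is taken with respect to ideals $G_p\subset\uqe$, which we recall in Section \ref{filt}.
We work instead with the ideals
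\begin{align*}
N_p=\{u\in\uqe \mid uV_1=\cdots=uV_p=0\},
\end{align*}
where $V_r$ is the irreducible representation of $U_h$ of dimension $r$.
For an ideal $X\subset \uqe$, put
\begin{align*}
X^{(n)}=\sum_{i=1}^n(\uqe)^{\otimes (i-1)}\otimes X\otimes(\uqe)^{\otimes (n-i)}.
\end{align*}
Theorem \ref{main} follows at once from two independent statements.

\begin{proposition}\label{sum}
For $T$ as in Theorem \ref{main}, $J_T$ is an $h$-adically convergent sum $\sum_s w_s$ of elements $w_s\in(\uqe)^{\otimes n}$ such that, for each $p$, all but finitely many $w_s$ lie in $N_p^{(n)}$.
\end{proposition}

\begin{proposition}\label{cofinal}
The filtrations $\{G_p\}$ and $\{N_p\}$ of $\uqe$ are cofinal with each other.
\end{proposition}

The idea behind Proposition \ref{sum} is as follows.
Each handle of a Seifert surface contributes to $J_T$ a commutator of two elements, one for each of its bands.
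If these elements have denominators $a$ and $b$, then the commutator has denominator dividing $\gcd(a,b)$, and $\gcd(a,b)^2$ divides $ab$.
A crossing of bands contributes some scalar $c$, and it puts a denominator $c$ on each of its two strands.
So the scalars cancel all the denominators.

\subsection{Relation to earlier work}
Apart from its use in \cite{S2}, the passage from Seifert surfaces to commutators is due to Habiro \cite[Section 9.3]{H1}.
We take the following from Suzuki: the form $\bar Y$ of the commutator, the observation that a commutator is integral as soon as one argument lies in the De Concini--Procesi form \cite[Section 3]{S2}, and Lemma \ref{adj} on the adjoint action \cite[Proposition 3.2]{S1}.
We prove again what we need of these.
Beyond standard algebra, we assume only the definition of the universal invariant and its behavior under doubling of strands.

In \cite{S2}, the commutators are expanded until each argument is a single divided power or a leg of the Cartan factor $D$ of the $R$-matrix.
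This is organized by a graphical calculus in two monoidal categories, with several families of rewriting moves, and it ends with a count of cyclotomic factors.
That count is the ancestor of our divisibility argument.
Two changes make the expansion, and with it the whole calculus, unnecessary.
First, $\uqe$ is a free module over a unique factorization domain, so greatest common divisors can be applied to arbitrary products (Lemma \ref{gcd}).
Second, we write $D$ as a series of the same shape as the rest of the $R$-matrix (Lemma \ref{D}), so that it needs no separate treatment.

The second change is suggested by the work of Habiro and L\^e \cite{HL}, who use $q$-binomial bases of the Cartan part and an integral form lying midway between those of Lusztig and De Concini--Procesi.
The proof of Proposition \ref{cofinal} uses the well-known description of quantum $sl_2$ as a generalized Weyl algebra (cf.\ \cite{Ba}).
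We have not found Proposition \ref{cofinal} in the literature.

\subsection{Organization of paper}
Section \ref{prel} fixes notation and treats the adjoint action.
Proposition \ref{sum} is proved in Section \ref{boundary}.
In Section \ref{completion} we prove Proposition \ref{cofinal} and deduce Theorem \ref{main}.

\section{Preliminaries}\label{prel}
Our conventions are those of \cite{H2,S2}.

\subsection{Quantized enveloping algebra $U_h$}
Put $q=\exp h$ and $\Z=\mathbb Z[q,q^{-1}]$.
We write $x\doteq y$ if $x=\pm q^iy$ for some $i\in\mathbb Z$.
Put $\{i\}_q=q^i-1$, $\{m\}_q!=\{1\}_q\cdots\{m\}_q$ and $[m]_q!=\{m\}_q!/\{1\}_q^m$.
A product $\{i+1\}_q\cdots\{i+m\}_q$ with $i\in\mathbb Z$ is divisible by $\{m\}_q!$ in $\Z$, the quotient being a $q$-binomial coefficient.

The complete $\mathbb Q[[h]]$-algebra $U_h$ has generators $H,E,F$, of degrees $0,1,-1$, and relations
\begin{align*}
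[H,E]=2E,\quad [H,F]=-2F,\quad [E,F]=\frac{K-K^{-1}}{q^{1/2}-q^{-1/2}},\qquad K=q^{H/2}.
\end{align*}
We write $|x|$ for the degree of a homogeneous element $x$. Put
\begin{align*}
e=(q^{1/2}-q^{-1/2})E,\quad f=(q-1)FK,\quad \e{m}=\frac{(q^{-1/2}E)^m}{[m]_q!},\quad \f{m}=\frac{F^mK^m}{[m]_q!}.
\end{align*}
Then $e^m=\{m\}_q!\,\e{m}$, $f^m\doteq\{m\}_q!\,\f{m}$, and
\begin{align}\label{rel}
Ke=qeK,\quad Kf=q^{-1}fK,\quad ef-q^{-1}fe=(q-1)(K^2-1).
\end{align}
In the Hopf algebra structure of $U_h$, the element $H$ is primitive, and
\begin{align}\label{hopf}
\Delta(x)=x\otimes1+K\otimes x,\quad S(x)=-K^{-1}x\qquad\text{for }x=e,f.
\end{align}
Hence $S^2(x)=K^{-1}xK$ for all $x\in U_h$, and
\begin{align}\label{divided}
\Delta(\tilde X^{(m)})=\sum_{j=0}^m\tilde X^{(m-j)}K^j\otimes\tilde X^{(j)}\qquad\text{for }X=E,F.
\end{align}
We write $\Delta(x)=\sum x_{(1)}\otimes x_{(2)}$. The universal $R$-matrix is
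\begin{align}\label{R}
R=D\sum_{m\ge0}q^{m(m-1)/2}\f{m}K^{-m}\otimes e^m,\qquad D=q^{H\otimes H/4},
\end{align}
and $R^{-1}=(S\otimes1)R$.

\subsection{Subalgebras of $U_h$}
We use three $\Z$-subalgebras of $U_h$:
\begin{itemize}
\item $\uqzq$, generated by $K^{\pm1}$ and all $\e{m},\f{m}$;
\item $\uq$, generated by $K^{\pm1},e,f$;
\item $\uqe$, generated by $K^{\pm2},e,f$.
\end{itemize}
The first two are Hopf subalgebras.
By (\ref{rel}) and the Poincar\'e--Birkhoff--Witt theorem, $\uqe$ is a free $\Z$-module with basis $f^iK^{2j}e^k$, where $i,k\ge0$ and $j\in\mathbb Z$.
We have $\uq=\uqe\oplus K\uqe$, and
\begin{align}\label{parity}
(1\otimes S^{\pm1})\Delta(\uq)\subset\sum_{i=0,1}K^i\uqe\otimes K^i\uqe .
\end{align}
Indeed, the right side is a subalgebra of $\uq\otimes\uq^{\mathrm{op}}$, and by (\ref{hopf}) it contains the images of $K^{\pm1},e,f$.

\subsection{Adjoint action}
The adjoint action $x\tri z=\sum x_{(1)}zS(x_{(2)})$ obeys the Leibniz rule
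\begin{align*}
x\tri(zz')=\sum(x_{(1)}\tri z)(x_{(2)}\tri z').
\end{align*}
For homogeneous $z$ we have $K\tri z=q^{|z|}z$ and
\begin{align}\label{ade}
x\tri z=xz-q^{|z|}zx\qquad\text{for }x=e,f.
\end{align}
By induction on $m$, this gives
\begin{align}\label{adpower}
x^m\tri K^jx^k\doteq\{j+k\}_q\{j+k+1\}_q\cdots\{j+k+m-1\}_q\,K^jx^{k+m}
\end{align}
for $x=e,f$, $j\in\mathbb Z$ and $k,m\ge0$.

\begin{lemma}[{\cite[Proposition 3.2]{S1}}]\label{adj}
The modules $\uqe$ and $K\uqe$ are stable under the adjoint action of $\uqzq$.
\end{lemma}
\begin{proof}
By the Leibniz rule and (\ref{divided}), it suffices to let $\e{m}$ and $\f{m}$ act on $K^{\pm1},e,f$.
Formula (\ref{adpower}) covers all cases except $\e{m}\tri f$ and $\f{m}\tri e$.
By (\ref{rel}) and (\ref{ade}), we have $e\tri f\doteq f\tri e\doteq\{1\}_q(K^2-1)$.
This settles $m=1$, and for $m\ge2$ it gives, by (\ref{adpower}), $\e{m}\tri f\doteq K^2e^{m-1}$ and $\f{m}\tri e\doteq K^2f^{m-1}$.
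\end{proof}

The same formula defines an action of $U_h$ on $\End(V_r)$, for which $U_h\to\End(V_r)$ is equivariant.
The module $\End(V_r)$ is concentrated in degrees $k$ with $-r<k<r$, and $K$ acts by $q^k$ in degree $k$.
In particular,
\begin{align}\label{kill}
\text{every element of degree at least $2r$ acts as zero on $\End(V_r)$.}
\end{align}

\subsection{Bottom tangles and the universal $sl_2$ invariant}\label{univ}
Consider a framed tangle in a cube which consists of $n$ arcs with all ends on a line in the bottom face.
Orient each arc from its right end to its left end.
It is a \textit{bottom tangle} if the two ends of each arc are adjacent.
In that case, segments in the bottom face close the arcs to knots.
The bottom tangle is \textit{boundary} if these knots bound mutually disjoint Seifert surfaces in the cube.

The universal invariant in $U_h^{\hat\otimes n}$ of an oriented tangle of $n$ arcs is computed from a blackboard framed diagram as follows \cite{O,H1,H2}.
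Each crossing carries $R$ or $R^{-1}$, according to its type as an unoriented crossing, with one tensorand on each strand.
The antipode is applied to a tensorand if its strand points upward.
A maximum oriented from left to right carries $K$, and a minimum oriented from left to right carries $K^{-1}$.
The $i$th tensorand of the invariant is the product of the labels on the $i$th arc, read against the orientation.

We need two standard rules for an arc running from its right end to its left end.
\begin{itemize}
\item[(a)] Replacing the arc by two parallel copies applies $\Delta$ to its tensorand. The first factor belongs to the outer copy, that is, the one whose left end lies further to the left.
\item[(b)] Reversing the arc applies $x\mapsto KS(x)$ to its tensorand.
\end{itemize}
Rule (a) restates the identities $(\Delta\otimes1)R=R_{13}R_{23}$, $(1\otimes\Delta)R=R_{13}R_{12}$ and $\Delta(K)=K\otimes K$.
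For (b), follow the arc from its left end, and let $x$ be the product of the labels met so far.
The same piece with the opposite orientation carries $S(x)$ if the original arc points downward at the current point, and $KS(x)$ if it points upward.
This assertion is preserved at extrema by the rule for $K^{\pm1}$, and at crossings because $zK=KS^2(z)$.

\section{Universal invariant of boundary bottom tangles}\label{boundary}
In this section we prove Proposition \ref{sum}.

\subsection{Seifert surfaces and commutators}
Following \cite{S2}, define a continuous linear map $\bar Y\colon U_h\hat\otimes U_h\to U_h$ by
\begin{align*}
\bar Y(x\otimes y)=\sum x_{(1)}\,KS(y_{(2)})\,KS(x_{(2)})\,y_{(1)}.
\end{align*}
Let $T$ be as in Theorem \ref{main}, with disjoint Seifert surfaces of genera $g_1,\dots,g_n$, and put $g=g_1+\dots+g_n$.
Let $\mu^{[g_1,\dots,g_n]}\colon U_h^{\hat\otimes g}\to U_h^{\hat\otimes n}$ be the map which multiplies together the first $g_1$ tensorands, then the next $g_2$, and so on.

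\begin{lemma}[cf.\ \cite{H1,S2}]\label{seifert}
There is a tangle $\tilde T$ of $2g$ arcs such that
\begin{align*}
J_T=\mu^{[g_1,\dots,g_n]}\,\bar Y^{\otimes g}(J_{\tilde T}).
\end{align*}
\end{lemma}
\begin{proof}
By an isotopy, put each surface in the form of a disk standing on the bottom face, with bands attached along its top edge.
The bands come in pairs, and the four feet of a pair are consecutive and alternate between its two bands.
Since the surfaces are orientable, each band has a whole number of full twists, which we replace by curls.
The surfaces then lie flat in the diagram, so the blackboard framing of $T$ is the framing given by the surfaces, which is the $0$-framing.
Let $\tilde T$ be the tangle formed by the cores of the bands, ordered by their left ends.

Thus $T$ is obtained by doubling each arc of $\tilde T$, reversing the inner copies, and joining the ends.
The joining arcs have their extrema oriented from right to left, so they carry no labels.
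Suppose that a pair of bands carries $x\otimes y$.
Reading $T$ from the left, we run along the outer edge of the first band, the inner edge of the second, the inner edge of the first, and the outer edge of the second.
By rules (a) and (b), these edges carry $x_{(1)}$, $KS(y_{(2)})$, $KS(x_{(2)})$ and $y_{(1)}$.
Their product is $\bar Y(x\otimes y)$, and the pairs belonging to one surface are read one after another.
\end{proof}

\subsection{Denominators of commutators}
Since $KS(z)=S^{-1}(z)K$, we have $\bar Y(x\otimes y)=\sum x_{(1)}S^{-1}(y_{(2)})K^2S(x_{(2)})y_{(1)}$.
This can be read in two ways:
\begin{align}
\bar Y(x\otimes y)&=\sum\Big(x\tri\big(S^{-1}(y_{(2)})K^2\big)\Big)\,y_{(1)}\label{Y1}\\
&=\sum x_{(1)}\,\Big(S^{-1}(y)\tri\big(K^2S(x_{(2)})\big)\Big).\label{Y2}
\end{align}

Let $W$ be the set of all $x\in U_h$ such that $\uqe$ and $K\uqe$ are stable under the adjoint action of $S^j(x)$ for every $j\in\mathbb Z$.
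It is a $\Z$-subalgebra of $U_h$, and it contains $\uqzq$ by Lemma \ref{adj}.
For nonzero $a\in\Z$, the elements \textit{with denominator $a$} are those of
\begin{align*}
W(a)=\{x\in W\mid ax\in\uq\}.
\end{align*}
Clearly
\begin{gather}\label{W}
\begin{gathered}
W(a)W(b)\subset W(ab),\qquad S(W(a))=W(a),\\
K^{\pm1}\in W(1),\qquad \e{m},\f{m}\in W(\{m\}_q!).
\end{gathered}
\end{gather}

\begin{lemma}\label{gcd}
If $x\in W(a)$ and $y\in W(b)$, then $\gcd(a,b)\,\bar Y(x\otimes y)\in\uqe$.
\end{lemma}
\begin{proof}
Put $z=\bar Y(x\otimes y)$.
Since $by\in\uq$ and $x\in W$, formulas (\ref{parity}) and (\ref{Y1}) give
\begin{align*}
bz=\bar Y(x\otimes by)\in\sum_{i=0,1}(K^i\uqe)(K^i\uqe)=\uqe.
\end{align*}
In the same way, (\ref{parity}) and (\ref{Y2}) give $az\in\uqe$.
As $U_h$ is torsion free, we may regard $z$ as an element of $\mathbb Q(q)\otimes_{\Z}\uqe$ and expand it in a $\Z$-basis of $\uqe$.
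The ring $\Z$ is a unique factorization domain, and the reduced denominator of each coefficient divides both $a$ and $b$.
Hence it divides $\gcd(a,b)$.
\end{proof}

\subsection{Expansion of the $R$-matrix}
Let $\nu_0,\nu_1,\nu_2,\ldots$ be the sequence $0,1,-1,2,-2,\ldots$.
For $l\ge0$, put $l'=\lfloor l/2\rfloor$, so that $\nu_0,\dots,\nu_l$ are the integers from $-l'$ to $l-l'$. Define
\begin{align*}
\phi_l=\frac{q^{ll'}K^{-l'}}{\{l\}_q!}\prod_{i=0}^{l-1}(q^{-i}K-1),\qquad
\psi_l=\frac1{\{l\}_q!}\prod_{i=0}^{l-1}(K-q^{\nu_i}).
\end{align*}
These belong to $U_h$, because each factor of the products is divisible by $h$, and $\{l\}_q!$ is $h^l$ times a unit of $\mathbb Q[[h]]$.
At $K=q^k$ with $k\in\mathbb Z$, each of the two products is, up to a unit, a product of $l$ consecutive terms $\{i\}_q$.
So $\phi_l$, $\psi_l$ and their images under powers of $S$ act on homogeneous elements by scalars in $\Z$. Therefore
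\begin{align}\label{phi}
\phi_l,\ \psi_l\in W(\{l\}_q!).
\end{align}

\begin{lemma}\label{D}
We have $D=\sum_{l\ge0}\{l\}_q!\,\phi_l\otimes\psi_l$.
\end{lemma}
\begin{proof}
Both sides are power series in $h$ whose coefficients are polynomials in $H\otimes1$ and $1\otimes H$.
So it suffices to compare them after putting $H=2j$ in the first factor, for all integers $j\ge0$.
The claim then reads
\begin{align*}
K^j=\sum_{l=0}^j q^{-l'(j-l)}\begin{bmatrix}j\\ l\end{bmatrix}_q\ \prod_{i=0}^{l-1}(K-q^{\nu_i}).
\end{align*}
This is Newton's interpolation formula for $z^j$ at the nodes $q^{\nu_0},q^{\nu_1},\ldots$.
Indeed, the $l$th divided difference of $z^j$ is the complete symmetric polynomial of degree $j-l$ in $q^{-l'},q^{1-l'},\dots,q^{l-l'}$, and this is the coefficient displayed.
\end{proof}

Combining Lemma \ref{D} with (\ref{R}), we obtain
\begin{align}\label{R2}
R=\sum_{l,m\ge0}c_{l,m}\,\alpha_{l,m}\otimes\beta_{l,m},
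\end{align}
where
\begin{align*}
c_{l,m}=\{l\}_q!\{m\}_q!,\qquad
\alpha_{l,m}=q^{m(m-1)/2}\phi_l\f{m}K^{-m},\qquad
\beta_{l,m}=\psi_l\e{m}.
\end{align*}

\begin{lemma}\label{labels}
Let $j\in\mathbb Z$.
\begin{itemize}
\item[\rm(i)] Both $S^j(\alpha_{l,m})$ and $S^j(\beta_{l,m})$ lie in $W(c_{l,m})$.
\item[\rm(ii)] If $\max(l,m)\ge2r$, then $S^j(\beta_{l,m})$ acts as zero on $\End(V_r)$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) follows from (\ref{W}) and (\ref{phi}).
For (ii), use (\ref{kill}) if $m\ge2r$.
If $l\ge2r$, then $\psi_l$ vanishes at $K=q^k$ for all $-r<k<r$, and hence so does $S^j(\psi_l)$.
\end{proof}

\subsection{Proof of Proposition \ref{sum}}
Fix a diagram of the tangle $\tilde T$ of Lemma \ref{seifert}.
By a \textit{state} $s$ we mean a choice of a pair $(l,m)$ of non-negative integers at each crossing.
Inserting (\ref{R2}) and $R^{-1}=(S\otimes1)R$ at the crossings, we get
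\begin{align*}
J_{\tilde T}=\sum_s c_s\,x_1^s\otimes\dots\otimes x_{2g}^s .
\end{align*}
Here $c_s$ is the product of the $c_{l,m}$ over all crossings, and $x_i^s$ is the product of the labels $K^{\pm1}$, $S^j(\alpha_{l,m})$, $S^j(\beta_{l,m})$ along the $i$th arc.
The sum converges because $h^{l+m}$ divides $c_{l,m}$.
By Lemma \ref{seifert}, we have $J_T=\sum_sw_s$ with
\begin{align*}
w_s=c_s\,\mu^{[g_1,\dots,g_n]}\,\bar Y^{\otimes g}(x_1^s\otimes\dots\otimes x_{2g}^s).
\end{align*}

Fix $s$. Let $a_i$ be the product of the $c_{l,m}$ over all passages of the $i$th arc through a crossing.
By Lemma \ref{labels} (i) and (\ref{W}), we have $x_i^s\in W(a_i)$.
Every crossing is passed twice, so $a_1\cdots a_{2g}=c_s^2$.
Put $d_k=\gcd(a_{2k-1},a_{2k})$ for $k=1,\dots,g$.
Then $(d_1\cdots d_g)^2$ divides $c_s^2$, and so $d_1\cdots d_g$ divides $c_s$.
By Lemma \ref{gcd}, the elements $y_k=d_k\bar Y(x_{2k-1}^s\otimes x_{2k}^s)$ lie in $\uqe$. Hence
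\begin{align}\label{ws}
w_s=\frac{c_s}{d_1\cdots d_g}\,\mu^{[g_1,\dots,g_n]}(y_1\otimes\dots\otimes y_g)\in(\uqe)^{\otimes n}.
\end{align}

Now fix $p$. All but finitely many states have $\max(l,m)\ge2p$ at some crossing.
For such a state, some $x_i^s$ contains the corresponding factor $S^j(\beta_{l,m})$.
By Lemma \ref{labels} (ii), both $x_i^s$ and $S^{-1}(x_i^s)$ act as zero on $\End(V_r)$ for all $r\le p$.
By (\ref{Y1}) if $i=2k-1$, and by (\ref{Y2}) if $i=2k$, the element $y_k$ then annihilates $V_1,\dots,V_p$.
So $y_k\in N_p$, and (\ref{ws}) gives $w_s\in N_p^{(n)}$. \qed

\section{Completions}\label{completion}
In this section we prove Proposition \ref{cofinal}, which involves no topology, and then Theorem \ref{main}.

\subsection{Filtrations of $\uqe$}\label{filt}
Write $\langle X\rangle$ for the two-sided ideal of $\uqe$ generated by $X$.
The filtrations of \cite{S1,S2} are $A_p=\langle\uqzq\tri e^p\rangle$ and $G_p=C_p+\tilde C_p$, where
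\begin{align*}
C_p=\Big\langle\sum_{m\ge p}\uqzq\e{m}\tri\uqe\Big\rangle,\qquad
\tilde C_p=\Big\langle\sum_{m\ge p}K\big(\uqzq\e{m}\tri K\uqe\big)\Big\rangle .
\end{align*}
The algebra $\uqenh{n}$ is defined as the image of the natural map
\begin{align}\label{lim}
\varprojlim_p\ (\uqe)^{\otimes n}/G_p^{(n)}\longrightarrow U_h^{\hat\otimes n}.
\end{align}

By the Leibniz rule and Lemma \ref{adj}, the ideals $A_p$ and $C_p$ are stable under the adjoint action of $\uqzq$.
By (\ref{adpower}), we have $\e{2p}\tri K^{-2p}\doteq K^{-2p}e^{2p}$.
So $e^{2p}\in C_{2p}$, and hence $A_{2p}\subset C_{2p}$.
Together with (\ref{kill}), this gives
\begin{align*}
A_{2p}\subset G_{2p}\subset N_p.
\end{align*}
Thus Proposition \ref{cofinal} reduces to the following lemma.

\begin{lemma}\label{NA}
For each $p\ge1$, there is $P$ such that $N_P\subset A_p$.
\end{lemma}

Since $A_p\subset h^pU_h$, this also confirms that the map (\ref{lim}) is well defined.

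\subsection{The degree zero part of $\uqe$}
Let $\Lambda=\Z[\xi^{\pm1},\eta^{\pm1}]$, and let $B\subset\Lambda$ be the subring of symmetric Laurent polynomials. Put
\begin{align*}
L_a=(\xi-q^a)(\eta-q^a)\quad(a\in\mathbb Z),\qquad \tau(b)=b(q\xi,q\eta)\quad(b\in B).
\end{align*}
Then $\tau(L_a)\doteq L_{a-1}$, and $B$ is the polynomial ring in $L_0$ over $\Z[(\xi\eta)^{\pm1}]$.
Since $K^2$ commutes with $fe$, we can define a homomorphism $B\to\uqe$ by
\begin{align*}
\xi\eta\mapsto qK^2,\qquad L_0\mapsto-q^{-1}fe.
\end{align*}
We omit it from the notation. By (\ref{rel}), we have $ef=-q^{-1}L_1$. Moreover
\begin{align}\label{shift}
be=e\,\tau(b),\qquad fb=\tau(b)f\qquad(b\in B),
\end{align}
as one checks on the generators $K^{\pm2}$ and $ef$, using $\tau(ef)=fe$. By induction,
\begin{align}\label{fe}
f^ie^i\doteq L_0L_{-1}\cdots L_{1-i},\qquad e^if^i\doteq L_1L_2\cdots L_i .
\end{align}
The basis $(\xi\eta)^jL_0\cdots L_{1-i}$ of $B$ is thus sent, up to units, to the elements $f^iK^{2j}e^i$.
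So $B$ is identified with the degree zero part of $\uqe$.
For $k\ge0$, the parts of degree $k$ and $-k$ are $Be^k$ and $f^kB$.

Let $i\ge0$, $j\ge1$, and let $v$ be a highest weight vector of $V_{i+j}$.
Since $fev=0$ and $K^2v=q^{i+j-1}v$, we have $bv=b(q^{i+j},1)v$ for $b\in B$.
By (\ref{shift}), $b$ acts on the nonzero vector $f^iv$ by $b(q^j,q^{-i})$. Hence
\begin{align}\label{zeros}
b(q^j,q^{-i})=0\qquad\text{if }b\in B\cap N_P,\ i\ge0,\ j\ge1,\ i+j\le P.
\end{align}

\begin{lemma}\label{elements}
For $p\ge1$, the ideal $A_p$ contains $f^{2p}$, and it contains an element $\theta\in B$ such that $\theta(\xi,1)\doteq\prod_{j=1}^p(\xi-q^j)$.
\end{lemma}
\begin{proof}
By (\ref{ade}),
\begin{align*}
f\tri K^{-1}e=K^{-1}(L_1-L_0)=(1-q)K^{-1}(\xi+\eta-1-q).
\end{align*}
The element $K^{-1}(\xi+\eta)$ commutes with $f$, by (\ref{shift}).
So (\ref{adpower}) gives $\f{2}\tri K^{-1}e\doteq K^{-1}f$, and $\f{m}\tri K^{-1}e=0$ for $m\ge3$.
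By the Leibniz rule and (\ref{divided}), we get $\f{4p}\tri(K^{-1}e)^{2p}\doteq(K^{-1}f)^{2p}$.
As $(K^{-1}e)^{2p}\in A_p$, it follows that $f^{2p}\in A_p$.

Put $\theta=\f{p}\tri e^p\in A_p\cap B$.
By (\ref{ade}), the element $\{p\}_q!\,\theta\doteq f^p\tri e^p$ is congruent to a unit times $e^pf^p$ modulo $B\cap f\uqe=L_0B$.
Now put $\eta=1$. Then $L_0$ becomes $0$, and $e^pf^p$ becomes a unit times $\{p\}_q!\prod_{j=1}^p(\xi-q^j)$ by (\ref{fe}).
\end{proof}

\subsection{Proof of Lemma \ref{NA}}
The ideals $N_P$ are graded, so it suffices to treat their elements of the form $u=be^k$ or $u=f^kb$, with $b\in B$.
If $k\ge2p$, then $u\in A_p$ by Lemma \ref{elements}.
Only finitely many degrees remain, so we may fix $k$ and one of the two forms.
Let $I$ be the ideal of all $b\in B$ for which the corresponding $u$ lies in $A_p$.
For $M\ge0$, put
\begin{gather*}
\pi_M^+(z)=\prod_{j=k+1}^{k+M}(z-q^j),\qquad \pi_M^-(z)=\prod_{i=0}^{M-1}(z-q^{-i}),\\
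\mathfrak a_M=\big(\pi_M^+(\xi),\pi_M^-(\eta)\big)\subset\Lambda,\qquad
\mathfrak a'_M=\big(\pi_M^+(\eta),\pi_M^-(\xi)\big)\subset\Lambda .
\end{gather*}

Suppose that $u\in N_{k+2M}$.
Multiplying $u$ by $f^k$ on the right or by $e^k$ on the left, we find $bL_1\cdots L_k\in N_{k+2M}$.
By (\ref{zeros}), $b(q^j,q^{-i})=0$ whenever $k<j\le k+M$ and $0\le i<M$.
Division by the monic polynomials $\pi_M^+(\xi)$ and $\pi_M^-(\eta)$ shows that $b\in\mathfrak a_M$.
Since $b$ is symmetric, also $b\in\mathfrak a_M'$.
Moreover $I\Lambda\cap B=I$, because $\Lambda=B\oplus B\xi$.
So it remains to show that $\mathfrak a_M\cap\mathfrak a_M'\subset I\Lambda$ for large $M$.

By (\ref{shift}) and (\ref{fe}), the ideal $I$ contains
\begin{align}\label{inI}
\pi_p^+(\xi)\pi_p^+(\eta),\qquad \pi_p^-(\xi)\pi_p^-(\eta),\qquad \tau^i(\theta)\,L_0\cdots L_{1-i}\quad(i\ge0).
\end{align}
Indeed, for the first element the corresponding $u$ is, up to a unit, $e^k\cdot e^pf^p$ or $e^pf^p\cdot f^k$.
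The others are, up to units, the elements $f^pe^p$ and $f^i\theta e^i$ of $A_p\cap B$.

As $\Lambda$ is Noetherian, $I\Lambda$ is a finite intersection of primary ideals.
Let $\q$ be one of them, and $\p$ its radical.
It suffices to show that $\q$ contains $\mathfrak a_M$ or $\mathfrak a_M'$ for large $M$.
In doing so we are free to exchange $\xi$ and $\eta$.

\textit{Case 1: $q$ is not a root of unity in $\Lambda/\p$.}
Then $\pi_p^+$ and $\pi_p^-$ have no common root in the domain $\Lambda/\p$.
By (\ref{inI}), we may assume that $\pi_p^+(\xi)\in\p$.
Then $\pi_p^-(\xi)\notin\p$, so $\pi_p^-(\eta)\in\q$ by (\ref{inI}), since $\q$ is primary.
In turn $\pi_p^+(\eta)\notin\p$, so $\pi_p^+(\xi)\in\q$.
Thus $\mathfrak a_p\subset\q$.

\textit{Case 2: $q$ is a root of unity in $\Lambda/\p$.}
By (\ref{inI}), there is a least $i\ge0$ with $L_{-i}\in\p$, and then $\tau^i(\theta)\in\p$.
We may assume that $\eta\equiv q^{-i}$ modulo $\p$.
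Then $\theta(q^i\xi,1)\in\p$, so by Lemma \ref{elements} the element $\xi$ is also congruent to a power of $q$.
Since $q$ has finite order modulo $\p$, the number of linear factors of $\pi_M^+(\xi)$ lying in $\p$ tends to infinity with $M$, and the same holds for $\pi_M^-(\eta)$.
As $\q$ contains a power of $\p$, we get $\mathfrak a_M\subset\q$ for large $M$.

This proves Lemma \ref{NA}, and hence Proposition \ref{cofinal}. \qed

\subsection{Proof of Theorem \ref{main}}
Write $J_T=\sum_sw_s$ as in Proposition \ref{sum}.
By Proposition \ref{cofinal}, for each $p$ all but finitely many $w_s$ lie in $G_p^{(n)}$.
So $\sum_sw_s$ defines an element of the inverse limit in (\ref{lim}), and the image of this element is $J_T$. \qed

\begin{remark}
It is asked in \cite[Remark 1.3]{S2} whether $\uqenh{n}$ is strictly smaller than Habiro's completion.
For $n=1$ the answer is no.
In that case Habiro's filtration is $\uqe\cap\mathcal F_p$, where $\mathcal F_p$ is the ideal generated by $e^p$ in the $\Z$-algebra generated by $K^{\pm2}$, $e$ and the $\f{m}$ (see \cite[Section 2.3]{S3}).
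Since $\uqe\cap\mathcal F_p\subset N_p$, Proposition \ref{cofinal} shows that Habiro's completion is contained in $\uqenh{1}$.
\end{remark}

\end{document}
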